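\documentclass[11pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,algpseudocode,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\zer}{zer}
\DeclareMathOperator{\prox}{prox}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\Sol}{\mathcal{S}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\V}{\mathsf{V}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Feas}{\Theta_{\rm Feas}}
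\newcommand{\Opt}{\Theta_{\rm Opt}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{Optimal complexity guarantees for hierarchical variational inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the first-order oracle complexity of monotone Lipschitz hierarchical variational inequalities with convex composite terms in a real Hilbert space. The best known guarantees after $K$ iterations pair a feasibility gap $O(K^{-\delta})$ with an optimality gap $O(K^{-(1-\delta)})$. We give an extragradient method with feasibility gap $O(K^{-1/2})$ and optimality gap $O(K^{-1})$. A second method recovers the known trade-off for every $\delta$. Neither needs compactness or the Attouch--Czarnecki condition. A lower bound for all randomized algorithms shows that the two methods together are optimal: relative accuracies $\eps_1$ on the upper level and $\eps_2$ on the lower level cost
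$\Theta\bigl(\eps_1^{-1}+(\eps_2\max\{\eps_1,\eps_2\})^{-1}\bigr)$
operator evaluations. In particular, the rate $O(1/K)$ cannot hold on both levels.
\end{abstract}

\section{Introduction}

Fix a real separable Hilbert space $\Z$, monotone Lipschitz operators $\F_1,\F_2:\Z\to\Z$, and proper convex lower semicontinuous functions $g_1,g_2$. Dvurechensky, Marschner, Shtern and Staudigl \cite{DMSS} study the hierarchical hemi-variational inequality
\begin{equation}\label{eq:P}\tag{P}
\text{find } z^*\in\Sol_2:=\zer(\F_2+\partial g_2)\ \text{ with }\ \ip{\F_1(z^*),z-z^*}+g_1(z)-g_1(z^*)\ge0\quad\forall z\in\Sol_2 .
\end{equation}
Its solution set is denoted by $\Sol_1$. An approximate solution is judged by two numbers: a feasibility gap for the lower level and an optimality gap for the upper level. We ask which pairs of values can be guaranteed with $K$ evaluations of the operators.

\begin{example}[Equilibrium selection]
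Let $\F_2$ be the pseudogradient of a monotone game, $g_2$ the indicator of its strategy set, and $\F_1=\nabla f$ with $f$ convex. Then \eqref{eq:P} asks for a Nash equilibrium of least cost $f+g_1$. The lower bound below already applies to linear $f$.
\end{example}

\begin{example}[Nested variational inequalities]
For $g_1=0$ and $g_2$ the indicator of a closed convex set, \eqref{eq:P} is the bilevel variational inequality of \cite{LPS,SY}.
\end{example}

\subsection{Related works}

Existing rates for \eqref{eq:P} come from Tikhonov regularization, which applies a single-level method to $\F_2+\sigma\F_1$ and $g_2+\sigma g_1$ with $\sigma$ small. Early complexity bounds are in \cite{KY,LPS}. On compact domains, Samadi and Yousefian \cite{SY} obtained the rate $O(K^{-1/2})$ on both levels by the extragradient method; see also \cite{ACF,CMS,KB}.

The closest work is \cite[Theorem 3.1 and Corollary 3.2]{DMSS}. For $\delta\in(0,1)$ it gives
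\begin{equation}\label{eq:old}
\text{feasibility gap } O(K^{-\delta}),\qquad \text{optimality gap } O(K^{-(1-\delta)})
\end{equation}
for the general problem \eqref{eq:P}. It assumes a constraint qualification, a finite variation property of $g_1$, and either a compact domain or a summability condition of Attouch--Czarnecki type \cite{AC}. Finite sums are treated in \cite{DESSS}.

Bo\c{t}, Chenchene and Hulett \cite{BCH1,BCH2} consider a convex objective on the upper level. Under an Attouch--Czarnecki condition, the accelerated method of \cite{BCH2} gives a lower-level residual $O(K^{-\delta})$ and an objective error $O(K^{-(1-\delta)})$ at the last iterate, so the exponents are again those of \eqref{eq:old}. Their ergodic estimates do not need that condition. They also obtain $O(1/K)$ for a lower-level quantity tested against a single solution, which is not the feasibility gap.

If both levels are smooth convex minimization problems, near-optimal methods avoid the trade-off altogether \cite{ZCXZ}. For \eqref{eq:P} we know of no lower bound beyond the single-level bound $\Omega(1/\eps)$ of \cite{Nem,OX}.

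\subsection{Contributions}

\paragraph{A faster rate.} Theorem~\ref{th:fast} gives feasibility gap $O(K^{-1/2})$ together with optimality gap $O(K^{-1})$. This improves \eqref{eq:old} for every $\delta\le1/2$. The only hypothesis, besides monotonicity and Lipschitz continuity, is that $\Sol_2$ meets $\dom g_1$. The method takes the radius of the test set as an input. Without that input, the feasibility bound loses a factor that may grow arbitrarily slowly, and we show that such a loss is unavoidable.

\paragraph{Unbounded domains.} Theorem~\ref{th:tik} proves \eqref{eq:old} for every $\delta$ and all test sets at once, without compactness, the Attouch--Czarnecki condition or a constraint qualification.

\paragraph{Matching lower bounds.} Theorems~\ref{th:lower} and~\ref{th:main} determine the complexity up to absolute constants. Subject to a feasibility gap $O(K^{-\delta})$, the best worst-case optimality gap has order
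\[
K^{-1}\quad\text{for }0<\delta\le\tfrac12,\qquad\qquad K^{-(1-\delta)}\quad\text{for }\tfrac12<\delta<1 .
\]
Thus \eqref{eq:old} is optimal exactly when $\delta>1/2$.

\paragraph{Origin of the techniques.} Both methods use Tseng's step \cite{Tse}, viewed as a separating hyperplane as in \cite{SS}. The first combines the counting argument of Polyak's switching method \cite{Pol} with a doubling, halving and damping rule inspired by \cite{CHJJS}. The lower bound starts from the chain constructions of \cite{Nem,OX}. Flattening a chain to defeat randomization goes back to \cite{WS,CDHS}, and flat gates were used for monotone operators in \cite{ZWZ}. The new element of the hard instance is a one-way coupling between the chain and the upper-level objective.

\subsection{Outline}

Section~\ref{sec:facts} defines the gaps and the oracle model. Section~\ref{sec:alg} presents the methods and the main results, which are proved in Section~\ref{sec:proofs}. Section~\ref{sec:ext} treats an unknown radius and weak cluster points.

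\section{Facts on variational inequalities}\label{sec:facts}

\subsection{Preliminaries}

We use the notation and basic facts of \cite{BC}. The indicator of a set $X$ is $\iota_X$, and the projection onto it is $\Pi_X$. A starting point $z^0$ is fixed, and $\B_R$ is the closed ball with center $z^0$ and radius $R$. The following is assumed throughout.

\begin{assumption}\label{ass}
For $i=1,2$, the operator $\F_i$ is monotone and $L_i$-Lipschitz with $L_i>0$, and $g_i$ is proper, convex and lower semicontinuous. The set $\C:=\Sol_2\cap\dom g_1$ is nonempty.
\end{assumption}

For $y\in\dom g_i$ put
\[
H_i(z,y):=\ip{\F_i(y),z-y}+g_i(z)-g_i(y).
\]
This function is convex and lower semicontinuous in $z$. By the definition of $\Sol_2$,
\begin{equation}\label{eq:pos}
H_2(z,s)\ge0\qquad\forall z\in\Z,\ s\in\Sol_2 .
\end{equation}

\subsection{Gap functions}

\begin{definition}
The \emph{feasibility gap} and the \emph{optimality gap} over a bounded set $\U$ are
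\[
\Feas(z\,|\,\U):=\sup_{y\in\U\cap\dom g_2}H_2(z,y),\qquad
\Opt(z\,|\,\U):=\sup_{y\in\U\cap\C}H_1(z,y).
\]
\end{definition}

These are the gaps of \cite{DMSS}, where $\U$ is compact. As there, the optimality gap may be negative at an infeasible point, and rates refer to upper bounds on it. Under weak sharpness and a constraint qualification, \cite[Lemma 2.7]{DMSS} turns any bound on $\Feas$ into a lower estimate for $\Opt$. That lemma applies to our outputs unchanged.

For $\U\subseteq\dom g_1$ and $R>0$, let $\chi_R(\U)$ be the least $\chi\in[0,\infty]$ such that
\begin{equation}\label{eq:chi}
H_1(z,y)\ge-\chi L_1R\,(R+\norm{z-z^0})\qquad\forall z\in\Z,\ y\in\U .
\end{equation}
It is nonincreasing in $R$. Since $g_1$ has a continuous affine minorant, $\chi_R(\U)$ is finite whenever $\U$ is bounded and $\sup_\U g_1<\infty$. This covers all singletons in $\dom g_1$. Under the finite variation assumption of \cite{DMSS}, it also covers all compact subsets of $\dom g_1\cap\dom g_2$.

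\subsection{The oracle model}

Fix $z^0,L_1,L_2$. Let $\Pc(R)$ be the class of problems satisfying Assumption~\ref{ass} for which
\[
\C\cap\B_R\ne\emptyset,\qquad\norm{\F_1(z^0)}\le L_1R,\qquad g_1\text{ is $L_1R$-Lipschitz on }\Z .
\]
In this class $H_1(z,y)\ge-3L_1R\norm{z-y}$ for $y\in\B_R$, so $\chi_R(\B_R)\le3$.

An algorithm knows $z^0,L_1,L_2,R$ and the functions $g_1,g_2$. A query at $x\in\Z$ returns $(\F_1(x),\F_2(x))$. The queries and the output are arbitrary measurable functions of the earlier answers and of a random seed.

\begin{definition}
The \emph{complexity} $\mathsf N(\eps_1,\eps_2)$ is the least $K\ge1$ for which some algorithm with $K$ queries returns, on each problem in $\Pc(R)$ and with probability at least $1/2$, a point $\hat z$ with
\[
\Opt(\hat z\,|\,\B_R)\le\eps_1L_1R^2,\qquad\Feas(\hat z\,|\,\B_R)\le\eps_2L_2R^2 .
\]
\end{definition}

\section{Two extragradient methods}\label{sec:alg}

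Set $\bar a:=1/(4L_1)$ and $b:=1/(4L_2)$. For $a\in[0,\bar a]$ let $\V_a:=a\F_1+b\F_2$ and $G_a:=ag_1+bg_2$, where $G_0:=bg_2$. The operator $\V_a$ is monotone and $\frac12$-Lipschitz. Tseng's step at $z$ computes
\[
w_a(z):=\prox_{G_a}(z-\V_a(z)),\qquad d_a(z):=z-w_a(z)+\V_a(w_a(z))-\V_a(z).
\]
The ratio $a/b$ is the Tikhonov parameter, and the proximal maps are of the form used in \cite{DMSS}.

Algorithm~\ref{alg:fast} compares a regularized step with a pure lower-level step. The number $\nu_k$ bounds the infeasibility of $w^k$. While it stays below a threshold $r$, the weight of the upper level is doubled. Otherwise the step is damped and the weight is halved. One iteration takes three queries, two proximal maps, two values of $g_2$ and one projection onto a ball.

\begin{algorithm}[ht]
\caption{Extragradient method with adaptive weights}\label{alg:fast}
\begin{algorithmic}
\Require $0<r\le R$ and $K\ge1$. Set $z^1=z^0$ and $a_1=\bar a$.
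\For{$k=1,\dots,K$}
\State $w^k=w_{a_k}(z^k)$, \ $d^k=d_{a_k}(z^k)$, \ $u^k=w_0(z^k)$, \ $\tilde d^k=d_0(z^k)$
\State $m_k=\max\{\norm{z^k-w^k},\norm{z^k-u^k}\}$
\State $\Delta_k=b\,[\ip{\F_2(z^k),w^k-u^k}+g_2(w^k)-g_2(u^k)]$, \ $\nu_k=\max\{m_k,\Delta_k/(2R)\}$
\State \textbf{if} $\nu_k\le r$ (\emph{success}): $\theta_k=1$, \ $a_{k+1}=\min\{2a_k,\bar a\}$
\State \textbf{else} (\emph{failure}): $\theta_k=r/\nu_k$, \ $a_{k+1}=a_k/2$
\State $z^{k+1}=\Pi_{\B_R}\bigl(z^k-\frac{\theta_k}{2}(d^k+\tilde d^k)\bigr)$
\EndFor
\State \Return $\bar z^K=\Lambda^{-1}\sum_{k=k_0}^K\theta_ka_kw^k$, where $k_0$ is the first success and $\Lambda=\sum_{k=k_0}^K\theta_ka_k$.
\end{algorithmic}
\end{algorithm}

Algorithm~\ref{alg:tik} is a Tikhonov method that restarts with a smaller weight whenever it drifts away. Here $R$ is an arbitrary initial scale. One iteration takes two queries.

\begin{algorithm}[ht]
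\caption{Regularized extragradient method with restarts}\label{alg:tik}
\begin{algorithmic}
\Require $R>0$, $\sigma\in(0,1]$ and $K\ge1$. Set $z^1=z^0$ and $R_1=R$.
\For{$k=1,\dots,K$}
\State $a_k=\sigma\bar aR/R_k$, \ $w^k=w_{a_k}(z^k)$, \ $\tilde z^k=z^k-d_{a_k}(z^k)$
\State \textbf{if} $\norm{\tilde z^k-z^0}\le R_k$: $z^{k+1}=\tilde z^k$, \ $R_{k+1}=R_k$
\State \textbf{else} (\emph{restart}): $z^{k+1}=z^0$, \ $R_{k+1}=2\norm{\tilde z^k-z^0}$
\EndFor
\State \Return $\bar z^K=A^{-1}\sum_{k=1}^Ka_kw^k$, where $A=\sum_{k=1}^Ka_k$.
\end{algorithmic}
\end{algorithm}

\subsection{Statement of the main results}

\begin{theorem}\label{th:fast}
Let $s_0\in\C\cap\B_R$ and $\ell:=\lceil\log_2(1+\chi_R(\{s_0\}))\rceil$. If $K\ge128R^2/r^2+4\ell$, then the output of Algorithm~\ref{alg:fast} is well defined, lies in $\B_{R+5r}$, and satisfies
\[
\Feas(\bar z^K|\,\B_R)\le120L_2Rr,\qquad\Opt(\bar z^K|\,\B_R)\le\frac{32L_1R^2}{K}.
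\]
In particular, for $K\ge\max\{256,8\ell\}$ and $r=16R/\sqrt K$,
\begin{equation}\label{eq:fast}
\Feas(\bar z^K|\,\B_R)\le\frac{1920L_2R^2}{\sqrt K},\qquad\Opt(\bar z^K|\,\B_R)\le\frac{32L_1R^2}{K}.
\end{equation}
\end{theorem}

The method does not use $s_0$ or $\ell$. The size of $\F_1$ and $g_1$ enters only through the logarithm $\ell$, and feasibility is tested against all of $\B_R\cap\dom g_2$, including points outside $\dom g_1$.

\begin{theorem}\label{th:tik}
Let $D\ge R$, and let $\U\subseteq\B_D\cap\dom g_1\cap\dom g_2$ satisfy $\U\cap\C\ne\emptyset$ and $\chi:=\chi_R(\U)<\infty$. The output of Algorithm~\ref{alg:tik} satisfies
\[
\Feas(\bar z^K|\,\U)\le L_2D^2\Bigl(\frac{32D}{RK}+5(1+\chi)^2\sigma\Bigr),\qquad
\Opt(\bar z^K|\,\B_D)\le\frac{90L_1D^3}{R\sigma K}.
\]
In particular, $\sigma=K^{-\delta}$ gives \eqref{eq:old} for all such $\U$ simultaneously.
\end{theorem}

\begin{remark}
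A test set that misses $\C$ can be enlarged by one point of $\C$. The budget $K$ need not be known in either theorem: run the method with budgets $1,2,4,\dots$ and report the last completed run. This changes only constants.
\end{remark}

\begin{theorem}\label{th:lower}
Let $\dim\Z=\infty$ and $p\in(0,1)$. Consider any algorithm with $K\ge1$ queries and output $\hat z$. The problems below belong to $\Pc(R)$ and have $g_1=0$ and $g_2=\iota_{\B_R}$.
\begin{itemize}
\item[(i)] For each $\beta\in[(K+2)^{-1/2},1]$ there is a problem with constant $\F_1$ on which, with probability at least $1-p$,
\[
\beta\,\frac{\Opt(\hat z\,|\,\B_R)}{L_1R^2}+\frac{15}{\beta}\,\frac{\Feas(\hat z\,|\,\B_R)}{L_2R^2}\ \ge\ \frac1{3\sqrt{K+3}} .
\]
\item[(ii)] There is a problem with $\F_2=0$ on which, with probability at least $1-p$, either $\Feas(\hat z\,|\,\B_R)=\infty$ or $\Opt(\hat z\,|\,\B_R)\ge L_1R^2/(36(K+3))$.
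\end{itemize}
For deterministic algorithms, both statements hold with affine operators whenever $\dim\Z\ge2K+5$.
\end{theorem}

Part (ii) is the classical single-level bound, included to cover randomized algorithms. The finite-dimensional instances have a compact domain and satisfy the hypotheses of \cite[Theorem 3.1]{DMSS}.

\begin{theorem}\label{th:main}
Let $\dim\Z=\infty$. There are absolute constants $c_1,c_2>0$ such that, for all $\eps_1,\eps_2\in(0,\frac1{60}]$,
\[
c_1\Bigl(\frac1{\eps_1}+\frac1{\eps_2\max\{\eps_1,\eps_2\}}\Bigr)\le\mathsf N(\eps_1,\eps_2)\le c_2\Bigl(\frac1{\eps_1}+\frac1{\eps_2\max\{\eps_1,\eps_2\}}\Bigr).
\]
The upper bound is attained by Algorithm~\ref{alg:fast} if $\eps_1\le\eps_2$, and by Algorithm~\ref{alg:tik} otherwise.
\end{theorem}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Energy bounds}

The first lemma is the standard estimate for Tseng's step.

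\begin{lemma}\label{lem:step}
Let $a\in[0,\bar a]$, $w=w_a(z)$ and $d=d_a(z)$. Then $\norm d\le\frac32\norm{z-w}$, and for all $y\in\dom G_a$,
\[
aH_1(w,y)+bH_2(w,y)+\tfrac38\norm{z-w}^2\le\ip{d,z-y}-\tfrac12\norm d^2 .
\]
The first term is omitted if $a=0$.
\end{lemma}

\begin{proof}
By the definition of the proximal map, $d-\V_a(w)\in\partial G_a(w)$. The subgradient inequality and the monotonicity of $\V_a$ give
\[
aH_1(w,y)+bH_2(w,y)\le\ip{d,w-y}=\ip{d,z-y}-\ip{d,z-w}.
\]
Moreover $\norm{d-(z-w)}\le\frac12\norm{z-w}$. This gives the bound on $\norm d$ and, after squaring, $\ip{d,z-w}\ge\frac12\norm d^2+\frac38\norm{z-w}^2$.
\end{proof}

\begin{lemma}\label{lem:energy}
In Algorithm~\ref{alg:fast}, let $f_k=1$ if iteration $k$ fails and $f_k=0$ otherwise. For all $y\in\B_R\cap\dom g_2$ and $s\in\B_R\cap\C$,
\begin{align}
\theta_kbH_2(w^k,y)&\le6Rr,\label{eq:feas}\\
\theta_ka_kH_1(w^k,s)+\tfrac38r^2f_k&\le\norm{z^k-s}^2-\norm{z^{k+1}-s}^2 .\label{eq:energy}
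\end{align}
\end{lemma}

\begin{proof}
We drop the index $k$. Note that $z\in\B_R$ and $\theta\nu\le r$. The definitions give
\[
bH_2(w,y)-bH_2(u,y)-\Delta=b\ip{\F_2(y)-\F_2(z),w-u}.
\]
Since $\norm{y-z}\le2R$ and $\norm{w-u}\le2m$, it follows that
\begin{equation}\label{eq:compare}
|bH_2(w,y)-bH_2(u,y)-\Delta|\le Rm .
\end{equation}
Lemma~\ref{lem:step} with $a=0$ gives $bH_2(u,y)\le2R\norm{\tilde d}\le3Rm$. Hence $bH_2(w,y)\le4Rm+\Delta\le6R\nu$, which proves \eqref{eq:feas}.

The projection does not increase the distance to $s$, and $\frac{\theta^2}4\norm{d+\tilde d}^2\le\frac\theta2(\norm d^2+\norm{\tilde d}^2)$. Applying Lemma~\ref{lem:step} to both steps and using $H_2(u,s)\ge0$, we get
\begin{align*}
\norm{z^k-s}^2-\norm{z^{k+1}-s}^2
&\ge\theta\bigl[\ip{d,z-s}-\tfrac12\norm d^2+\ip{\tilde d,z-s}-\tfrac12\norm{\tilde d}^2\bigr]\\
&\ge\theta aH_1(w,s)+\theta bH_2(w,s)+\tfrac38\theta m^2 .
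\end{align*}
The last two terms are nonnegative, so \eqref{eq:energy} holds at a success. At a failure, $\theta\nu=r<\nu$. If $\nu=m$, then $\theta m^2=r\nu\ge r^2$. Otherwise $\Delta=2R\nu$, and \eqref{eq:compare} with $y=s$ gives $bH_2(w,s)\ge\Delta-Rm\ge R\nu$. In that case $\theta bH_2(w,s)\ge Rr\ge r^2$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:fast}}

Let $J:=32R^2/(3r^2)$, so that $\frac38r^2J=4R^2$. The hypothesis on $K$ reads $K\ge12J+4\ell$.

\paragraph{The first success.} Suppose that iterations $1,\dots,j$ all fail, where $j>\ell$. Then $a_k=2^{1-k}\bar a$ for $k\le j$. Write $\chi=\chi_R(\{s_0\})$. By \eqref{eq:chi},
\[
\theta_kH_1(w^k,s_0)\ge-\chi L_1R\,\theta_k(2R+\nu_k)\ge-3\chi L_1R^2 .
\]
Summing \eqref{eq:energy} over $\ell<k\le j$ yields
\[
\tfrac38r^2(j-\ell)\le4R^2+3\chi L_1R^2\cdot2^{1-\ell}\bar a\le4R^2+\tfrac32R^2 .
\]
Thus $j\le\ell+2J<K$. So $k_0$ exists, and $k_0-1\le\ell+2J$.

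\paragraph{The feasibility gap.} Let $\Sigma_+$ and $\Sigma_-$ be the sums of $a_k$ over the successes and over the failures in $[k_0,K]$. A success raises $a_k$ by at most $a_k$, and a failure lowers it by $a_k/2$. Therefore $0<a_{K+1}\le a_{k_0}+\Sigma_+-\frac12\Sigma_-$. Since $a_{k_0}\le\Sigma_+\le\Lambda$, we obtain
\[
\sum_{k=k_0}^Ka_k=\Sigma_++\Sigma_-\le5\Lambda .
\]
For $y\in\B_R\cap\dom g_2$, Jensen's inequality and \eqref{eq:feas} now give
\[
bH_2(\bar z^K,y)\le\frac1\Lambda\sum_{k=k_0}^Ka_k\cdot6Rr\le30Rr ,
\]
which is the claimed bound. In the same way, $\theta_k\norm{w^k-z^k}\le r$ gives $\bar z^K\in\B_{R+5r}$.

\paragraph{The optimality gap.} Let $f$ be the number of failures in $[k_0,K]$, and let $s\in\B_R\cap\C$. Summing \eqref{eq:energy} and using Jensen's inequality,
\[
\Lambda H_1(\bar z^K,s)\le\norm{z^{k_0}-s}^2-\tfrac38r^2f .
\]
If $f\ge J$, the right-hand side is nonpositive. If $f<J$, there are at most $\ell+3J$ failures in the whole run. The nonnegative integer $\log_2(\bar a/a_k)$ starts at zero, rises by one at each failure, and drops by one at each success with $a_k<\bar a$. Hence there are at most $\ell+3J$ such successes. The remaining iterations number at least $K-2\ell-6J\ge K/2$, and each is a success with $a_k=\bar a$. Thus $\Lambda\ge K/(8L_1)$. In both cases,
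\begin{equation}\label{eq:opt}
H_1(\bar z^K,s)\le\frac{8L_1\norm{z^{k_0}-s}^2}{K}\le\frac{32L_1R^2}{K}.
\end{equation}
This completes the proof. \qed

\subsection{Proof of Theorem~\ref{th:tik}}

An \emph{epoch} $I$ is a maximal block of iterations on which $R_k$ is constant. It is \emph{complete} if it ends with a restart; only the last epoch can be incomplete. Let $a_I$ be the value of $a_k$ on $I$, and let $\varrho_I:=\norm{\tilde z^{\max I}-z^0}$. Let $\varrho$ be this distance for the last complete epoch, with $\varrho=0$ if there is none. Then $R_k\le\max\{R,2\varrho\}$ for all $k$. The radii $R_k$, and the numbers $\varrho_I$ of complete epochs, at least double from one epoch to the next.

The right-hand side in Lemma~\ref{lem:step} equals $\frac12\norm{z^k-y}^2-\frac12\norm{\tilde z^k-y}^2$, and every epoch starts at $z^0$. So for $y\in\B_D\cap\dom g_1\cap\dom g_2$,
\begin{equation}\label{eq:epoch}
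\sum_{k\in I}\Bigl[a_IH_1(w^k,y)+bH_2(w^k,y)+\tfrac38\norm{z^k-w^k}^2\Bigr]\le\varrho_ID-\tfrac12\varrho_I^2\le\tfrac12D^2 .
\end{equation}

\paragraph{The optimality gap.} Let $s\in\B_D\cap\C$. We sum \eqref{eq:epoch} over all epochs and use \eqref{eq:pos}. The $\varrho_I$ of the complete epochs add up to at most $2\varrho$, so
\[
AH_1(\bar z^K,s)\le2\varrho D-\tfrac12\varrho^2+\tfrac12D^2\le\tfrac52D^2 .
\]
If $\varrho\ge\frac92D$, the middle expression is negative. Otherwise $R_k\le9D$ for all $k$, so $A\ge\sigma\bar aRK/(9D)$. The claimed bound follows in both cases.

\paragraph{The feasibility gap.} Let $y\in\U$ and $t=\norm{z^k-w^k}$. By \eqref{eq:chi} and $\norm{z^k-z^0}\le R_k$,
\begin{align*}
-a_kH_1(w^k,y)-\tfrac38t^2&\le a_k\chi L_1R(2R_k+t)-\tfrac38t^2\\
&\le\tfrac12\sigma\chi R^2+\tfrac1{24}\sigma^2\chi^2R^2\le E:=\tfrac14\sigma(1+\chi)^2R^2 .
\end{align*}
Hence \eqref{eq:epoch} gives
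\begin{equation}\label{eq:epoch2}
\sum_{k\in I}bH_2(w^k,y)\le\varrho_ID-\tfrac12\varrho_I^2+|I|E\le\tfrac12D^2+|I|E .
\end{equation}
Multiply by $a_I$ and sum over the epochs. Since $\sum_Ia_I\le2\sigma\bar a$,
\begin{equation}\label{eq:feas2}
bH_2(\bar z^K,y)\le\frac{\sigma\bar a}{A}D^2+E .
\end{equation}
If $\varrho\le4D$, then $R_k\le8D$ for all $k$, and $\sigma\bar a/A\le8D/(RK)$. If $\varrho>4D$, apply \eqref{eq:epoch2} to the last complete epoch and a point $y\in\U\cap\C$. By \eqref{eq:pos} this gives $|I|E\ge\varrho^2/4$. As $a_I\ge\sigma\bar aR/\varrho$ and $\varrho\ge R$, we get $A\ge a_I|I|\ge\sigma\bar aR^2/(4E)$, that is, $\sigma\bar a/A\le\sigma(1+\chi)^2$. Inserting either bound into \eqref{eq:feas2} proves the claim. \qed

\subsection{Proof of Theorem~\ref{th:lower}}\label{sec:lowerproof}

The substitution $\F_i(z)\to L_iR\,\F_i((z-z^0)/R)$ multiplies the gap on level $i$ by $L_iR^2$. We may therefore assume $z^0=0$ and $R=L_1=L_2=1$.

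\paragraph{A chain with a one-way coupling.} Let $n\in\{K+2,K+3\}$ be odd, $\beta\in[n^{-1/2},1]$ and $\eta\in(0,1]$. Here we need only $\eta=1$; other values are used in Section~\ref{sec:ext}. On $\R^{n+1}$, with basis $e_0,\dots,e_n$, define $M$ by
\begin{align*}
(M\xi)_0&=\beta^2\xi_0-2\beta\eta\,\xi_n,&(M\xi)_j&=\xi_{j+1}-\xi_{j-1}\quad(2\le j<n),\\
(M\xi)_1&=\xi_2,&(M\xi)_n&=\eta^2\xi_n-\xi_{n-1}.
\end{align*}
This is a skew chain of norm at most $2$ plus a block of norm at most $\sqrt6$ on the coordinates $0,n$. Thus
\[
\norm M\le\tfrac92,\qquad\ip{M\xi,\xi}=(\beta\xi_0-\eta\xi_n)^2\ge0 .
\]
Coordinate $n$ influences coordinate $0$, but not conversely. Moving $\xi_0$ therefore reveals nothing about the end of the chain.

Put $c:=1/(5\sqrt n)$. Solving row by row shows that $M\xi=ce_1$ has the unique solution
\[
\xi^*_j=c\ \ (j\ge2\text{ even}),\qquad\xi^*_j=c/\eta^2\ \ (j\text{ odd}),\qquad\xi^*_0=2c/(\beta\eta).
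\]
In particular $M$ is invertible. Also $\norm{\xi^*}^2\le5nc^2\eta^{-4}$, so $\norm{\xi^*}<\eta^{-2}/2$.

The next lemma, proved in Appendix~\ref{app}, makes the affine map insensitive to small coordinates. Let $P_t$ be the projection onto the span of $e_0,\dots,e_t$.

\begin{lemma}\label{lem:gate}
For each $\mu\in(0,\frac14]$ there are $\tau\in(0,\mu]$ and maps $\Phi_\eta:\R^{n+1}\to\R^{n+1}$, $\eta\in(0,1]$, such that:
\begin{itemize}
\item[(a)] $\Phi_\eta+\mu\,\mathrm{Id}$ is monotone, and $\Phi_\eta$ is $(\frac92+\mu)$-Lipschitz;
\item[(b)] $\norm{\Phi_\eta(\xi)-(M\xi-ce_1)}\le3n\mu$ for all $\xi$, and this difference vanishes if $\xi=0$ or $|\xi_n|\ge\mu$;
\item[(c)] if $1\le t<n$ and $\max_{l\ge t}|\xi_l|\le\tau$, then $\Phi_\eta(\xi)=P_t\Phi_1(P_t\xi)$.
\end{itemize}
\end{lemma}

For orthonormal $q_0,\dots,q_n\in\Z$ put $Q\xi:=\sum_j\xi_jq_j$ and
\[
T_\eta(z):=\tfrac15\bigl(\mu z+Q\Phi_\eta(Q^*z)\bigr).
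\]
By (a), $T_\eta$ is monotone and $1$-Lipschitz. Below, $O(\mu)$ refers to $\mu\to0$, with constants depending only on $n,\beta,\eta$. The point $\xi^\mu:=(M+\mu\,\mathrm{Id})^{-1}ce_1$ equals $\xi^*+O(\mu)$. So for small $\mu$, property (b) shows that $Q\xi^\mu$ is a zero of $T_\eta$ of norm less than $\eta^{-2}$.

\begin{lemma}\label{lem:hide}
Consider an algorithm with $K$ queries that receives $q_0$ and $T_\eta(x)$ at each query $x$. For every $p>0$ one can choose $Q$, independently of $\eta$, so that the following holds with probability at least $1-p$. The output $\hat z$ is the same for all $\eta$, and $\hat\xi:=Q^*\hat z$ satisfies $|\hat\xi_{n-1}|,|\hat\xi_n|\le\tau$.
\end{lemma}

\begin{proof}
Fix an orthonormal sequence $(v_i)_{i\ge0}$ and set $q_0=v_0$. We construct a simulated run with queries $x^1,\dots,x^K$ and output $x^{K+1}$, all of which are random vectors. The first query $x^1$ depends only on the seed.

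Let $1\le t\le n$, and suppose that $q_0,\dots,q_{t-1}$ and the $x^j$ with $j\le\min\{t,K+1\}$ are defined. By Bessel's inequality, $\ip{x^j,v_i}\to0$ as $i\to\infty$ for every seed, and hence in probability. We can therefore choose for $q_t$ an unused, nonrandom $v_i$ with
\[
\mathbb P\Bigl(\max_{j\le\min\{t,K+1\}}|\ip{x^j,q_t}|>\tau\Bigr)\le p/n .
\]
If $t\le K$, answer $x^t$ by $\frac15(\mu x^t+QP_t\Phi_1(P_tQ^*x^t))$. This expression involves only $q_0,\dots,q_t$, and it determines $x^{t+1}$.

With probability at least $1-p$ we have $|\ip{x^j,q_l}|\le\tau$ for all $j\le K+1$ and $l\ge j$. On this event, (c) shows that each simulated answer equals $T_\eta(x^t)$ for every $\eta$. By induction the simulated run is the true run. Since $K+1\le n-1$, the claim follows.
\end{proof}

\paragraph{Test points.} Let $\eta=1$, and let $\omega\in\R^{n+1}$ satisfy $\norm\omega\le\frac12$ and $\ip{M\omega,\omega}=0$. Then $y=Q(\xi^*+\omega)$ lies in $\B_1$, and $T_1(y)=\frac15QM\omega+O(\mu)$ by (b). Hence, uniformly for $\hat z$ in any fixed ball,
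\begin{equation}\label{eq:test}
\ip{T_1(y),\hat z-y}=\tfrac15\ip{M\omega,\hat\xi-\xi^*}+O(\mu).
\end{equation}
We work on the event of Lemma~\ref{lem:hide}. We may assume $\hat z\in\dom g_2$, since otherwise $\Feas=\infty$ and there is nothing to prove.

\paragraph{Part (i).} Take $\F_1\equiv-q_0$ and $\F_2=T_1$. For small $\mu$ this problem lies in $\Pc(1)$. Testing optimality at $Q\xi^\mu\in\Sol_2$ gives
\begin{equation}\label{eq:lowopt}
\Opt(\hat z\,|\,\B_1)\ge\xi_0^\mu-\hat\xi_0=\frac{2c}\beta-\hat\xi_0+O(\mu).
\end{equation}
For feasibility take $\omega=-\frac13(e_0+\beta e_n)$. Then $M\omega=\frac13(\beta^2e_0-\beta e_{n-1}-\beta e_n)$ is orthogonal to both $\omega$ and $\xi^*$. By \eqref{eq:test} and $|\hat\xi_{n-1}|,|\hat\xi_n|\le\mu$,
\begin{equation}\label{eq:lowfeas}
\Feas(\hat z\,|\,\B_1)\ge\frac{\beta^2}{15}\hat\xi_0+O(\mu).
\end{equation}
Multiply \eqref{eq:lowopt} by $\beta$ and \eqref{eq:lowfeas} by $15/\beta$, and add. The terms in $\hat\xi_0$ cancel, and the right-hand side becomes $2/(5\sqrt n)+O(\mu)$. This exceeds $1/(3\sqrt n)$ if $\mu$ was chosen small enough.

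\paragraph{Part (ii).} Take $\beta=1$, $\F_1=T_1$ and $\F_2=0$. Then $\Sol_2=\B_1$ and $\norm{\F_1(0)}=c/5$, so the problem lies in $\Pc(1)$. For $\omega=(2n)^{-1/2}(e_1+e_3+\dots+e_{n-2})$ we have $\norm\omega\le\frac12$ and $M\omega=-(2n)^{-1/2}e_{n-1}$. By \eqref{eq:test},
\[
\Opt(\hat z\,|\,\B_1)\ge\frac{c-\hat\xi_{n-1}}{5\sqrt{2n}}+O(\mu)=\frac1{25\sqrt2\,n}+O(\mu)\ge\frac1{36n}
\]
for small $\mu$.

\paragraph{Deterministic algorithms.} The affine map $\Phi_\eta(\xi)=M\xi-ce_1$ satisfies (a)--(c) with $\tau=0$. In Lemma~\ref{lem:hide}, choose $q_t$ orthogonal to all earlier $q_l$ and $x^j$. There are at most $n+K+1\le2K+4$ such vectors, so dimension $2K+5$ suffices. The rest of the proof is unchanged. \qed

\subsection{Proof of Theorem~\ref{th:main}}

Recall that $\chi_R(\B_R)\le3$ in $\Pc(R)$. If $\eps_1\le\eps_2$, use Theorem~\ref{th:fast} with $r=\eps_2R/120$. Since $\ell\le2$, it suffices to run $O(\eps_2^{-2}+\eps_1^{-1})$ iterations. If $\eps_1>\eps_2$, use Theorem~\ref{th:tik} with $D=R$, $\U=\B_R\cap\dom g_2$, $\sigma=\eps_2/160$ and $K=\lceil14400/(\eps_1\eps_2)\rceil$. This proves the upper bound.

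Conversely, let $K=\mathsf N(\eps_1,\eps_2)$ and apply Theorem~\ref{th:lower} with $p=1/4$. Its event meets the event that the algorithm succeeds. Part (ii) gives $K+3\ge1/(36\eps_1)$, and part (i) gives
\[
\beta\eps_1+15\eps_2/\beta\ge1/(3\sqrt{K+3})\qquad\forall\beta\in[(K+2)^{-1/2},1].
\]
If $\eps_1\le\eps_2$, take $\beta=1$ to get $K+3\ge48^{-2}\eps_2^{-2}$.

Let $\eps_1>\eps_2$. If $\eps_2/\eps_1<1/(K+2)$, the choice $\beta=(K+2)^{-1/2}$ gives $48\eps_1\ge\sqrt{(K+2)/(K+3)}\ge\sqrt{3/4}$, contrary to $\eps_1\le\frac1{60}$. So $\beta=\sqrt{\eps_2/\eps_1}$ is allowed, and it gives $K+3\ge48^{-2}/(\eps_1\eps_2)$. Since $K+3\le4K$, the lower bound follows. \qed

\section{Extensions}\label{sec:ext}

\subsection{Unknown radius}

The bounds of \cite{DMSS} hold for all test sets at once. Algorithm~\ref{alg:fast} has the same property if its radius grows with the budget.

\begin{proposition}\label{prop:free}
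Let $R_K\to\infty$ with $R_K=o(\sqrt K)$, and run Algorithm~\ref{alg:fast} with $R=R_K$ and $r=16R_K/\sqrt K$. Let $D>0$ and $\U\subseteq\B_D\cap\dom g_1$ with $\chi:=\chi_D(\U)<\infty$. For all large $K$,
\[
\Feas(\bar z^K|\,\B_D)\le\frac{1920L_2R_K^2}{\sqrt K},\qquad\Opt(\bar z^K|\,\U)\le\frac{8(2+\chi)^2L_1D^2}{K}.
\]
\end{proposition}

\begin{proof}
Fix $s_0\in\C$. For large $K$ we have $s_0\in\B_{R_K}$ and $r\le D\le R_K$. The number $\ell$ stays bounded because $\chi_R$ is nonincreasing in $R$. So \eqref{eq:fast} applies and gives the first bound.

Let $s\in\U\cap\C$ and $x:=\max_{k\le k_0}\norm{z^k-s}$. For $k<k_0$, inequalities \eqref{eq:energy} and \eqref{eq:chi} give
\[
\norm{z^{k+1}-s}^2\le\norm{z^k-s}^2+a_k\chi L_1D(3D+x).
\]
These $a_k$ add up to at most $1/(2L_1)$. Hence $x^2\le D^2+\frac12\chi D(3D+x)$, which implies $x\le(2+\chi)D$. Now use the first inequality in \eqref{eq:opt}.
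\end{proof}

For any $\delta<1/2$, the choice $R_K=K^{(1-2\delta)/4}$ thus keeps the feasibility rate of \eqref{eq:old} and improves its optimality rate to $O(1/K)$, for all test sets. The factor $R_K^2$ may grow arbitrarily slowly. The next result shows that it cannot be bounded.

\begin{proposition}
Let $\dim\Z=\infty$ and $L_1=L_2=1$. For each $K$, consider an algorithm with $K$ queries that is not given $R$. Suppose that for every $R\ge1$ and every problem in $\Pc(R)$, with probability at least $2/3$,
\[
\Feas(\hat z\,|\,\B_R)\le\phi_R(K),\qquad\Opt(\hat z\,|\,\B_R)\le\psi_R(K).
\]
If $\sqrt K\psi_R(K)\to0$ for every $R$, then $\sqrt K\phi_1(K)\to\infty$.
\end{proposition}

\begin{proof}
Fix $R\ge1$, and use Section~\ref{sec:lowerproof} with $z^0=0$, $\beta=1$ and $\eta=R^{-1/2}$. Take $g_1=0$, $g_2=\iota_{\B_R}$ and $\F_1\equiv-q_0$. For small $\mu$, the problem with $\F_2=T_1$ lies in $\Pc(1)$, and the one with $\F_2=T_\eta$ lies in $\Pc(R)$.

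By Lemma~\ref{lem:hide} with $p=1/4$, there is a seed in the event of that lemma for which both guarantees hold. The common output lies in $\B_R$, since a finite value of $\phi_1(K)$ requires this. On the first problem, \eqref{eq:lowfeas} gives $15\phi_1(K)\ge\hat\xi_0+O(\mu)$. On the second, testing at $Q\xi^\mu$ gives $\psi_R(K)\ge2c/\eta-\hat\xi_0+O(\mu)$. Adding and letting $\mu\to0$,
\[
\psi_R(K)+15\phi_1(K)\ge\frac{2\sqrt R}{5\sqrt{K+3}} .
\]
Thus $\liminf_K\sqrt K\phi_1(K)\ge2\sqrt R/75$ for every $R$.
\end{proof}

\subsection{Weak cluster points}

\begin{proposition}
Suppose that $\Sol_1$ meets the interior of $\B_R$. The outputs $\bar z^K$ in \eqref{eq:fast} are bounded, and all their weak cluster points lie in $\Sol_1$.
\end{proposition}

\begin{proof}
Let $s\in\Sol_1$ with $\norm{s-z^0}<R$, and let $x$ be a weak cluster point. Since $\bar z^K\in\B_{R+5r}$ and $r\to0$, we have $x\in\B_R$. By \eqref{eq:fast} and weak lower semicontinuity, $H_2(x,y)\le0$ for all $y\in\B_R\cap\dom g_2$.

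By Minty's lemma, $x$ is a zero of $\F_2+\partial(g_2+\iota_{\B_R})$. The subdifferential sum rule applies because $s$ is interior to $\B_R$. So $-\lambda(x-z^0)\in(\F_2+\partial g_2)(x)$ for some $\lambda\ge0$, which can be taken positive only if $\norm{x-z^0}=R$. In that case $\ip{x-z^0,x-s}>0$, while monotonicity gives $\lambda\ip{x-z^0,x-s}\le0$. Hence $\lambda=0$ and $x\in\Sol_2$.

The same argument, with $(\F_1,g_1+\iota_{\Sol_2})$ in place of $(\F_2,g_2)$, gives $x\in\Sol_1$.
\end{proof}

\section{Conclusion}

The complexity of \eqref{eq:P} has two regimes, separated by a feasibility gap of order $K^{-1/2}$. Above this threshold, the upper level can be solved at the single-level rate $1/K$. Below it, the product of the two accuracies cannot be of smaller order than $1/K$, and Tikhonov regularization is optimal.

Our guarantees concern averaged iterates, and we do not prove that the whole sequence of outputs converges. The lower bound concerns black-box access to general monotone operators. It does not cover lower levels that are gradients, where faster methods exist \cite{ZCXZ}, or saddle operators of convex-concave functions.

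\appendix
\section{Omitted proofs}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:gate}]
Put $\kappa:=\mu/(3n)$, $\tau:=\mu\exp(-1/\kappa)$, and
\[
\gamma(x):=\min\bigl\{1,\ \kappa\ln(\max\{x,\tau\}/\tau)\bigr\}.
\]
This function is nondecreasing, vanishes on $[0,\tau]$ and equals $1$ on $[\mu,\infty)$. Let $\pi_j(\xi):=\max_{l\ge j}|\xi_l|$, $M_j:=P_jMP_j$ and $W_j:=M_{j+1}-M_j$. Each $M_j$ is monotone with norm at most $\frac92$, and $M_n=M$. Explicitly,
\begin{align*}
W_j\xi&=\xi_{j+1}e_j-\xi_je_{j+1}\qquad(1\le j\le n-2),\\
W_{n-1}\xi&=\xi_n(e_{n-1}-2\beta\eta e_0)+(\eta^2\xi_n-\xi_{n-1})e_n .
\end{align*}
Hence $\norm{W_j\xi}\le3\pi_j(\xi)$ for $1\le j<n$. Define
\[
\Phi_\eta(\xi):=M_1\xi-ce_1+\sum_{j=1}^{n-1}\gamma(\pi_j(\xi))\,W_j\xi .
\]

(a) Fix $\xi,h$, and for $t\in[0,1]$ put $\xi(t)=\xi+th$ and $\gamma_j(t)=\gamma(\pi_j(\xi(t)))$. Each $\gamma_j$ is Lipschitz, and $|\gamma_j'(t)|\,\pi_j(\xi(t))\le\kappa\norm h$ for almost every $t$. Almost everywhere,
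\[
\frac{d}{dt}\Phi_\eta(\xi(t))=\Bigl(M_1+\sum_{j=1}^{n-1}\gamma_j(t)W_j\Bigr)h+\sum_{j=1}^{n-1}\gamma_j'(t)\,W_j\xi(t).
\]
Since $1\ge\gamma_1\ge\dots\ge\gamma_{n-1}\ge0$, the matrix in parentheses is a convex combination of $M_1,\dots,M_n$. It is therefore monotone with norm at most $\frac92$. The last sum has norm at most $3n\kappa\norm h=\mu\norm h$. Integrating over $t$ proves (a).

(b) The difference equals $-\sum_j(1-\gamma(\pi_j(\xi)))W_j\xi$. The $j$th term vanishes if $\pi_j(\xi)\ge\mu$, and otherwise has norm at most $3\mu$. All terms vanish if $\xi=0$ or $|\xi_n|\ge\mu$.

(c) If $\pi_t(\xi)\le\tau$, the terms with $j\ge t$ vanish, both at $\xi$ and at $P_t\xi$. For $j<t$ we have $\gamma(\pi_j(\xi))=\gamma(\pi_j(P_t\xi))$, because $\gamma$ is nondecreasing and vanishes on $[0,\tau]$. Finally, $M_1$ and the $W_j$ with $j<t$ act only on the coordinates $0,\dots,t$ and do not depend on $\eta$.
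\end{proof}

\end{document}
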